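\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

\title[The lct of a binomial ideal: a short proof]{A short proof of the formula for the log canonical threshold of a binomial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

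\begin{document}

\begin{abstract}
Blanco and Encinas expressed the log canonical threshold of an ideal generated by monomials and binomials as the minimum of an explicit function on a cone. We give a short proof of their formula, based on one identity between logarithmic differential forms. It constructs no resolution, and it uses neither Newton polyhedra nor Howald's theorem.

The minimum is attained on a ray of their fan or at the origin. An example shows that the origin cannot always be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fa$ be a nonzero ideal on a smooth variety $W$ in characteristic zero. Its multiplier ideals $\mathcal{J}(W,\fa^t)$ decrease as $t$ grows, and the log canonical threshold $\lct(W,\fa)$ is the value of $t$ at which they cease to be trivial. The definition passes through a log resolution, and one would like to read the threshold from generators of $\fa$ instead.

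Howald \cite{How01} did this for monomial ideals. Shibuta and Takagi \cite{ST09} used linear programming to treat monomial space curves and binomial complete intersections containing no monomial, and Thompson \cite{Tho14a,Tho14b} found all the multiplier ideals of a monomial space curve. Recently Shibuta \cite{Shi26} gave an algorithm for all the multiplier ideals of an ideal generated by differences $x^a-x^b$. It combines a toric resolution, the summation formula, Howald's theorem and Teitler's formula for hyperplane arrangements.
\medskip

The threshold of an arbitrary \emph{m-binomial} ideal, that is, one generated by monomials and by binomials with any coefficients, was determined by Blanco and Encinas \cite{BE18}. They attach to the generators a function $\LCT$ (\ref{DefLCT}) and a fan $\Gamma$ (\ref{DefFan}). We write $\Gamma(1)$ for the set of primitive vectors on the rays of $\Gamma$. For affine space the result is as follows.

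\begin{MainTheorem}
If $\fa\subset k[x_1,\ldots,x_n]$ is an m-binomial ideal, then
\begin{equation*}
\lct(\mathbb{A}^n,\fa)=\min_{v\in\RR^n_{\geq0}}\LCT(v)=\min_{v\in\Gamma(1)\cup\{0\}}\LCT(v).
\end{equation*}
\end{MainTheorem}

The full statement is Theorem~\ref{ThMain}. Like \cite[Theorems 5.10 and 5.11]{BE18}, it allows any smooth affine toric variety and a twist by a monomial. The vector $0$ does not appear in \cite[Theorem 5.11]{BE18}, but Example~\ref{ExOrigin} shows that it is needed in general. We prove that it can be dropped when $\fa$ has no zero in the torus, and also when the generators are homogeneous for some nonzero vector of nonnegative weights.
\medskip

The proof in \cite{BE18}, which is the only one we know of, first builds a toric pseudo-resolution. It then covers each chart by open sets on which the ideal is monomial, finds inequalities for two families of Newton polyhedra, applies Howald's theorem and compares the resulting thresholds. A limit argument deals with irrational $v$.

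We replace these steps by an argument with one valuation at a time. Suppose that a divisorial valuation $\nu$ gives weights $v$ to the variables and order $t$ to $\fa$. In a generator of weight $\alpha<t$ two terms must cancel, to order at least $t-\alpha$. Independent cancellations add their orders to the log discrepancy of $\nu$, because a logarithmic form has at most a simple pole (Lemma~\ref{LemLog}). This bounds the threshold from below. The case of equality in the same lemma bounds it from above. The only result on multiplier ideals that we use, apart from extension of the ground field, is their description by valuations.

The function $\LCT$, the fan $\Gamma$ and the use of independent binomials as coordinates are taken from \cite{BE18}. Estimating discrepancies with logarithmic forms is a classical device, see for instance \cite[Lemma 1.5]{JM12}. Our treatment of the coefficients by characters of a lattice follows \cite[Section 2]{ES96}. For monomial space curves, valuations of the kind used in Proposition~\ref{PropUpper} occur in \cite{Tho14a,Tho14b}.
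\medskip

Section~\ref{SecVal} contains the lemma on logarithmic forms, and section~\ref{SecLCT} two elementary properties of $\LCT$. The theorem is proved in section~\ref{SecMain}, and section~\ref{SecEx} gives two examples.

\section{Divisorial valuations} \label{SecVal}

Throughout, $k$ is a field of characteristic zero and $W$ is a smooth affine toric variety, with cone $\tau$ and function field $K$. We choose coordinates so that
\begin{equation*}
W=\Spec k[x_1,\ldots,x_p,x_{p+1}^{\pm1},\ldots,x_n^{\pm1}],
\qquad
\tau=\RR^p_{\geq0}\times\{0\}\subset\RR^n.
\end{equation*}
We fix $c\in\ZZ^n_{\geq0}$ and write $\mathbf{1}=(1,\ldots,1)$.

\begin{Definition}
A \emph{divisorial valuation over $W$} is a valuation $\nu=q\ord_E$ of $K$, where $q$ is a positive integer and $E$ is a prime divisor on a normal variety proper and birational over $W$. Its \emph{log discrepancy} is
\begin{equation*}
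A(\nu)=q\bigl(1+\ord_E(dx_1\wedge\cdots\wedge dx_n)\bigr)>0,
\end{equation*}
and its \emph{weight vector} is $v=(\nu(x_1),\ldots,\nu(x_n))\in\tau\cap\ZZ^n$.
\end{Definition}

\begin{Definition}
For a nonzero ideal $\fa\subset\OO(W)$ we set
\begin{equation*}
\lct^c(W,\fa)=\inf\{t\geq0\mid x^c\notin\mathcal{J}(W,\fa^t)\}.
\end{equation*}
\end{Definition}

A regular function $g$ lies in $\mathcal{J}(W,\fa^t)$ if and only if $A(\nu)+\nu(g)>t\,\nu(\fa)$ for all divisorial valuations $\nu$ over $W$, where $\nu(\fa)$ is the least value of $\nu$ on $\fa$ \cite[\S1.3]{JM12}. Hence
\begin{equation} \label{EqVal}
\lct^c(W,\fa)=\inf_{\nu(\fa)>0}\frac{A(\nu)+\nu(x^c)}{\nu(\fa)}.
\end{equation}
Multiplier ideals commute with extension of the ground field \cite[Proposition 1.9]{JM12}, and such an extension will not affect the function $\LCT$. So we assume from now on that $k$ is algebraically closed.

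\begin{Remark}
For $c=0$ we get the usual threshold. In general $\lct^c(W,\fa)$ is the number computed in \cite{BE18} under the name $\lct(W,\Delta,\fa)$, with $\Delta$ the divisor of $x^c$. Indeed, from \cite[Lemma 4.3]{BE18} onwards the formulas correspond to adding the pullback of $\Delta$ to the relative canonical divisor. With the minus sign printed in \cite[Definition 1.2]{BE18}, every effective $\Delta\neq0$ would have threshold $0$.
\end{Remark}

\begin{Remark} \label{RemMon}
Let $K=k(y_1,\ldots,y_n)$ and $e\in\ZZ^n$. The \emph{monomial valuation} in $y_1,\ldots,y_n$ with weights $e$ is given on Laurent polynomials by $\nu(\sum\lambda_ay^a)=\min\{a\cdot e\mid\lambda_a\neq0\}$. If $e\neq0$, a monomial change of the $y_j$ by a matrix in $\mathrm{GL}_n(\ZZ)$ turns the weights into $(q,0,\ldots,0)$ with $q>0$. Then $\nu$ is $q$ times the order along the hyperplane $y_1=0$ of $\mathbb{A}^n$.

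If moreover $\nu\geq0$ on $\OO(W)$, then $\nu$ is a divisorial valuation over $W$. Indeed, the birational map $\mathbb{A}^n\dashrightarrow W$ is defined at the generic point of this hyperplane, which therefore gives a divisor on the normalized closure of the graph in $\mathbb{P}^n\times W$.
\end{Remark}

\begin{Lemma} \label{LemLog}
Let $\nu$ be a divisorial valuation over $W$ with weight vector $v$. Let $\mu_1,\ldots,\mu_n\in\ZZ^n$ be linearly independent, and let $y_j=x^{\mu_j}-\lambda_j$ with $\lambda_j\in k$. Then
\begin{equation} \label{EqLog}
A(\nu)\geq\mathbf{1}\cdot v+\sum_{j=1}^n\bigl(\nu(y_j)-\mu_j\cdot v\bigr).
\end{equation}
Equality holds if $K=k(y_1,\ldots,y_n)$ and $\nu$ is monomial in $y_1,\ldots,y_n$.
\end{Lemma}

\begin{proof}
Write $\nu=q\ord_E$. Since $dy_j=x^{\mu_j}\sum_l\mu_{j,l}\,dx_l/x_l$, we have
\begin{equation*}
\eta:=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n}
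=\det(\mu_{j,l})\cdot\prod_{j=1}^n\frac{x^{\mu_j}}{y_j}\cdot
\frac{dx_1\wedge\cdots\wedge dx_n}{x_1\cdots x_n}.
\end{equation*}
The determinant is a nonzero constant. Taking orders along $E$, we see that the left side of (\ref{EqLog}) minus the right side equals $q(1+\ord_E\eta)$.

Let $z$ be a local equation of $E$ at its generic point. Each $y_j$ is a unit times a power of $z$, so $dy_j/y_j$ is a regular form plus an integer multiple of $dz/z$. As $dz\wedge dz=0$, we get $\ord_E\eta\geq-1$.

In the monomial case, the change of variables of Remark~\ref{RemMon} alters $\eta$ only by a sign. It makes $E$ the hyperplane $y_1=0$, so $\ord_E\eta=-1$.
\end{proof}

Note that the indices with $\lambda_j=0$ contribute nothing to the sum in (\ref{EqLog}).

\section{The function LCT} \label{SecLCT}

Let $\fa=\langle f_1,\ldots,f_r\rangle\subset\OO(W)$, where $r\geq1$ and
\begin{equation*}
f_i=x^{a_i}-u_ix^{b_i},\qquad a_i,b_i\in\ZZ^n_{\geq0},\quad u_i\in k.
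\end{equation*}
Either $u_i\neq0$ and $a_i\neq b_i$, and $f_i$ is a \emph{binomial}, or $u_i=0$ and $a_i=b_i$, and $f_i$ is a \emph{monomial}. For $v\in\tau$ we set
\begin{equation*}
m_i=a_i-b_i,\qquad
\alpha_i(v)=\min\{a_i\cdot v,\,b_i\cdot v\},\qquad
\alpha_{r+1}(v)=\infty.
\end{equation*}
We omit $v$ when it is clear from the context, and we write $t_+=\max\{t,0\}$.

\begin{Definition}
A set $I\subset\{1,\ldots,r\}$ is \emph{$v$-compatible} if
\begin{itemize}
\item for every $i\in I$, $f_i$ is a binomial and $m_i\cdot v=0$, and
\item there is a homomorphism $\varphi:\langle m_i\mid i\in I\rangle_{\ZZ}\to k^{\ast}$ with $\varphi(m_i)=u_i$ for all $i\in I$.
\end{itemize}
\end{Definition}

The empty set is $v$-compatible, and so is every subset of a $v$-compatible set.

\begin{Definition} \label{DefLCT}
Given $v\in\tau$, number the generators so that $\alpha_1\leq\cdots\leq\alpha_r$.
\begin{itemize}
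\item Let $\bar r\in\{0,\ldots,r\}$ be maximal such that $\{1,\ldots,\bar r\}$ is $v$-compatible, and set $h=\alpha_{\bar r+1}$.
\item Let $n_1<\cdots<n_s$ be the indices $i\leq\bar r$ with $m_i\notin\langle m_1,\ldots,m_{i-1}\rangle_{\QQ}$. Thus $s=0$ if $\bar r=0$, and $n_1=1$ otherwise.
\end{itemize}
Set $\Phi_v(0)=\infty$, $\Phi_v(\infty)=s$ and
\begin{equation*}
\Phi_v(t)=\frac{(c+\mathbf{1})\cdot v+\sum_{j=1}^s(t-\alpha_{n_j})_+}{t}
\qquad\text{for }0<t<\infty.
\end{equation*}
We define
\begin{equation*}
\LCT(v)=\min\{\Phi_v(\alpha_{n_1}),\ldots,\Phi_v(\alpha_{n_s}),\Phi_v(h)\}.
\end{equation*}
\end{Definition}

Term by term, this is the number $\LCT(M^+,M^-,u,c)(v)$ of \cite[Definition 5.3]{BE18}, where $M^+$ and $M^-$ have rows $a_i$ and $b_i$. The two cases $\bar r<r$ and $\bar r=r$ of that definition are $h<\infty$ and $h=\infty$.

\begin{Lemma} \label{LemPhi}
Let $v\in\tau$, and for $t\in[0,\infty]$ set $I(t)=\{i\mid\alpha_i<t\}$.
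\begin{enumerate}
\item $I(t)$ is $v$-compatible if and only if $t\leq h$.
\item $\LCT(v)=\min\{\Phi_v(t)\mid0\leq t\leq h\}$.
\item $\LCT(v)$ does not depend on how ties among the $\alpha_i$ are broken.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The set $I(t)$ is an initial segment of $\{1,\ldots,r\}$, so it is $v$-compatible exactly when it does not contain $\bar r+1$.

(2) If $v\neq0$, then $\Phi_v:[0,\infty]\to[0,\infty]$ is continuous. Between consecutive terms of $0\leq\alpha_{n_1}\leq\cdots\leq\alpha_{n_s}\leq h$ it has the form $C+C'/t$, so it is monotone there. Since $\Phi_v(0)=\infty$, the claim follows. If $v=0$, then either $h=0$ and both sides are $\infty$, or $h=\infty$ and both sides are $s$.

(3) By (1), $h$ does not depend on the numbering. Neither does $\Phi_v$ on $[0,h]$, because $\Phi_v(\infty)=\lim_{t\to\infty}\Phi_v(t)$ and, for finite $t\leq h$,
\begin{equation*}
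\sum_{j=1}^s(t-\alpha_{n_j})_+
=\int_0^t\#\{j\mid\alpha_{n_j}<\theta\}\,d\theta
=\int_0^t\rank\{m_i\mid i\in I(\theta)\}\,d\theta.
\end{equation*}
Now use (2).
\end{proof}

\begin{Definition} \label{DefFan}
Let $\Gamma$ be the fan obtained by cutting $\tau$ with the hyperplanes $a\cdot v=a'\cdot v$, where $a\neq a'$ run through the exponents $a_1,b_1,\ldots,a_r,b_r$.
\end{Definition}

This is the fan constructed in \cite[Proposition 5.9]{BE18}, restricted to $\tau$.

\begin{Lemma} \label{LemRay}
For every nonzero $v\in\tau$ there is $w\in\Gamma(1)$ with $\LCT(w)\leq\LCT(v)$.
\end{Lemma}

\begin{proof}
We may assume that $L=\LCT(v)$ is finite. Number the generators for $v$, so that $L=\Phi_v(\alpha_i(v))$ for some $i\leq\bar r(v)+1$. Let $\gamma\in\Gamma$ be the cone with $v$ in its relative interior.

Any inequality $a\cdot v\leq a'\cdot v$ between two of the exponents remains true at every $w\in\gamma$. So $\alpha_1,\ldots,\alpha_r$ are linear on $\gamma$, the same numbering serves for every $w\in\gamma$, and $v$-compatible sets are $w$-compatible. Hence $\bar r(w)\geq\bar r(v)$, and the indices $n_j<i$ are the same for $w$ as for $v$. In particular $\alpha_i(w)\leq h(w)$, and Lemma~\ref{LemPhi} gives
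\begin{equation*}
\LCT(w)\leq\Phi_w(\alpha_i(w))\qquad\text{for all }w\in\gamma.
\end{equation*}

If $i=r+1$, the right side is $\rank\{m_1,\ldots,m_r\}=L$, and any ray of $\gamma$ will do. If $i\leq r$ and $w\neq0$, the right side is $N(w)/\alpha_i(w)$, where
\begin{equation*}
N(w)=(c+\mathbf{1})\cdot w+\sum_{n_j<i}\bigl(\alpha_i(w)-\alpha_{n_j}(w)\bigr)>0.
\end{equation*}
The function $N-L\alpha_i$ is linear on $\gamma$ and vanishes at $v$. It is therefore $\leq0$ at the primitive vector $w$ of some ray of $\gamma$, and then $N(w)/\alpha_i(w)\leq L$.
\end{proof}

\section{Formula for the lct of an m-binomial ideal} \label{SecMain}

We keep the notation of section~\ref{SecLCT}.

\begin{Remark}
Let $\nu$ be a valuation of $K$, trivial on $k$, with $(\nu(x_1),\ldots,\nu(x_n))=v\in\tau$. Then
\begin{equation} \label{EqGen}
\nu(f_i)=
\begin{cases}
\alpha_i+\nu(x^{m_i}-u_i)&\text{if $f_i$ is a binomial and }m_i\cdot v=0,\\
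\alpha_i&\text{otherwise.}
\end{cases}
\end{equation}
In both cases $\nu(f_i)\geq\alpha_i$.
\end{Remark}

\begin{Proposition} \label{PropLower}
Let $\nu$ be a divisorial valuation over $W$ with weight vector $v$ and with $t=\nu(\fa)>0$. Then
\begin{equation*}
\frac{A(\nu)+\nu(x^c)}{t}\geq\LCT(v).
\end{equation*}
\end{Proposition}

\begin{proof}
If $i\in I(t)$, then $\nu(f_i)\geq t>\alpha_i$. By (\ref{EqGen}), $f_i$ is a binomial, $m_i\cdot v=0$, and $x^{m_i}$ has residue $u_i$ in the residue field of $\nu$. Taking for $\varphi(m)$ the residue of $x^m$, we see that $I(t)$ is $v$-compatible. So $t\leq h$ by Lemma~\ref{LemPhi}(1).

For $j\leq s$ take $\mu_j=m_{n_j}$ and $y_j=x^{\mu_j}-u_{n_j}$. Then $\mu_j\cdot v=0$, and
\begin{equation*}
\nu(y_j)=\nu(f_{n_j})-\alpha_{n_j}\geq(t-\alpha_{n_j})_+.
\end{equation*}
Complete $\mu_1,\ldots,\mu_s$ to $n$ independent vectors of $\ZZ^n$, and take $y_j=x^{\mu_j}$ for $j>s$. Lemmas~\ref{LemLog} and~\ref{LemPhi}(2) give
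\begin{equation*}
A(\nu)+\nu(x^c)\geq(c+\mathbf{1})\cdot v+\sum_{j=1}^s(t-\alpha_{n_j})_+
=t\,\Phi_v(t)\geq t\LCT(v).\qedhere
\end{equation*}
\end{proof}

\begin{Proposition} \label{PropUpper}
If $v\in\tau\cap\ZZ^n$, then $\lct^c(W,\fa)\leq\LCT(v)$.
\end{Proposition}

\begin{proof}
The numbers $\alpha_1,\ldots,\alpha_r$ are integers, $\Phi_v(0)=\infty$, and $\Phi_v(\infty)=\lim_{t\to\infty}\Phi_v(t)$. So it is enough to prove $\lct^c(W,\fa)\leq\Phi_v(t)$ for each integer $t$ with $0<t\leq h$.

The lattices $\Lambda_j=\ZZ^n\cap\langle m_{n_1},\ldots,m_{n_j}\rangle_{\QQ}$ form a chain of direct summands of $\ZZ^n$. Choose a basis $\mu_1,\ldots,\mu_n$ of $\ZZ^n$ such that $\mu_1,\ldots,\mu_j$ is a basis of $\Lambda_j$ for every $j\leq s$. Since $k^{\ast}$ is divisible, the homomorphism $\varphi$ attached to $\{1,\ldots,\bar r\}$ extends to $\ZZ^n$. Set
\begin{align*}
y_j&=x^{\mu_j}-\varphi(\mu_j),& e_j&=(t-\alpha_{n_j})_+ &&\text{for }j\leq s,\\
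y_j&=x^{\mu_j},& e_j&=\mu_j\cdot v &&\text{for }j>s.
\end{align*}
Then $K=k(y_1,\ldots,y_n)$. Let $\nu$ be the monomial valuation in the $y_j$ with weights $e_j$. We have $\nu(x^{\mu_j})=\mu_j\cdot v$ for all $j$, both sides being $0$ when $j\leq s$. Hence $(\nu(x_1),\ldots,\nu(x_n))=v$, and $\nu\geq0$ on $\OO(W)$.

We claim that $\nu(f_i)\geq t$ for all $i$. If $i>\bar r$, then $\nu(f_i)\geq\alpha_i\geq h\geq t$. If $i\leq\bar r$, let $j$ be maximal with $n_j\leq i$. Then $m_i\in\Lambda_j$, so $x^{m_i}$ is a Laurent monomial in the units $x^{\mu_1},\ldots,x^{\mu_j}$ of the valuation ring. Since $e_1\geq\cdots\geq e_j$, these units are congruent to $\varphi(\mu_1),\ldots,\varphi(\mu_j)$ modulo the ideal $\{g\mid\nu(g)\geq e_j\}$. So $x^{m_i}$ is congruent to $\varphi(m_i)=u_i$, and (\ref{EqGen}) gives
\begin{equation*}
\nu(f_i)\geq\alpha_i+e_j\geq\alpha_{n_j}+e_j\geq t.
\end{equation*}

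Thus $\nu(\fa)\geq t>0$. In particular $\nu$ is nontrivial, so it is a divisorial valuation over $W$ by Remark~\ref{RemMon}. The case of equality in Lemma~\ref{LemLog} gives
\begin{equation*}
A(\nu)+\nu(x^c)=(c+\mathbf{1})\cdot v+e_1+\cdots+e_s=t\,\Phi_v(t),
\end{equation*}
and we conclude by (\ref{EqVal}).
\end{proof}

\begin{Theorem} \label{ThMain}
Let $W$ be a smooth affine toric variety with cone $\tau$ over a field of characteristic zero, let $\fa\subset\OO(W)$ be generated by monomials and binomials $f_1,\ldots,f_r$, and let $c\in\ZZ^n_{\geq0}$. Then
\begin{equation*}
\lct^c(W,\fa)=\min_{v\in\tau}\LCT(v)=\min_{v\in\Gamma(1)\cup\{0\}}\LCT(v).
\end{equation*}
If $\tau\neq\{0\}$, the minimum is attained on $\Gamma(1)$ in each of the following cases:
\begin{enumerate}
\item $\fa$ has no zero in the torus $(\bar k^{\ast})^n$;
\item some nonzero $w\in\tau$ satisfies $m_i\cdot w=0$ for all $i$.
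\end{enumerate}
\end{Theorem}

\begin{proof}
Applying in turn Proposition~\ref{PropUpper}, Lemma~\ref{LemRay}, and Proposition~\ref{PropLower} with (\ref{EqVal}), we get
\begin{equation*}
\lct^c(W,\fa)\leq\min_{v\in\Gamma(1)\cup\{0\}}\LCT(v)\leq\inf_{v\in\tau}\LCT(v)\leq\lct^c(W,\fa).
\end{equation*}
This proves the formula.

For the last assertion we may assume that $\LCT(0)$ is finite. Then $\{1,\ldots,r\}$ is $0$-compatible and $\LCT(0)=\rank\{m_1,\ldots,m_r\}$. An extension of $\varphi$ to $\ZZ^n$ is a point of the torus at which all the $f_i$ vanish, so we are in case (2). Now $\{1,\ldots,r\}$ is also $w$-compatible, whence $\LCT(w)\leq\Phi_w(\infty)=\LCT(0)$. It remains to apply Lemma~\ref{LemRay} to $w$.
\end{proof}

\section{Examples} \label{SecEx}

In both examples $W$ is an affine space and $c=0$.

\begin{Example}
The ideal of the monomial curve with exponents $(3,4,5)$ is generated by
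\begin{equation*}
f_1=x_2^2-x_1x_3,\qquad f_2=x_1^3-x_2x_3,\qquad f_3=x_1^2x_2-x_3^2.
\end{equation*}
For $v=(3,4,5)$ we have $(\alpha_1,\alpha_2,\alpha_3)=(8,9,10)$ and $h=\infty$. Since $m_3=m_1+m_2$, we have $s=2$ and $\LCT(v)=\min\{12/8,\,13/9,\,2\}=13/9$. By \cite[Example 6.2]{BE18} this is the threshold.

Proposition~\ref{PropUpper} with $t=9$ exhibits a valuation which computes it. It is monomial in
\begin{equation*}
y_1=\frac{x_2^2}{x_1x_3}-1,\qquad y_2=\frac{x_1^3}{x_2x_3}-1,\qquad y_3=\frac{x_2}{x_1},
\end{equation*}
with weights $(1,0,1)$, and it has $\nu(\fa)=9$ and $A(\nu)=13$. Compare the valuation $\nu_1$ of \cite{Tho14b}.
\end{Example}

\begin{Example} \label{ExOrigin}
In $k[x_1,x_2]$ let
\begin{equation*}
\fa=\langle x_1^2x_2-x_1,\ x_1x_2^2-x_2\rangle=(x_1x_2-1)\langle x_1,x_2\rangle.
\end{equation*}
Here $m_1=m_2=(1,1)$. For every nonzero $v\in\RR^2_{\geq0}$ we have $m_i\cdot v>0$, so $\bar r=0$ and
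\begin{equation*}
\LCT(v)=\frac{v_1+v_2}{\min\{v_1,v_2\}}\geq2.
\end{equation*}
But $\fa$ defines the disjoint union of a smooth curve and a reduced point, so $\lct(\mathbb{A}^2,\fa)=1=\LCT(0)$. Thus the vector $0$ cannot be omitted from Theorem~\ref{ThMain}, even for ideals which vanish at the origin.
\end{Example}

\end{document}
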